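\documentclass{amsart}

\usepackage{latexsym,amssymb,eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CP}{{\mathcal{P}}}
\newcommand{\CQ}{{\mathcal{Q}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\FPdim}{FPdim}
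\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Cut numbers and good reduction for TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{modular category, quantum invariant, cut number, good reduction, pro-$p$ group}
\subjclass{57M}

\begin{abstract}
Gilmer conjectured, and Gilmer and Masbaum proved, that the $SO(3)$ quantum invariant of a closed 3-manifold at a prime root of unity is divisible by $\CD^c$. Here $c$ is the cut number of the manifold and $\CD$ is the invariant of $S^1\times S^2$. We characterize the modular categories for which this is true. For manifolds containing colored links, the divisibility holds at a prime above $p$ if and only if the category has good reduction at that prime. When it holds, the cut number can be replaced by the corank of the pro-$p$ completion of the fundamental group. In particular, we obtain the conjecture, in this stronger form, for all simple Lie algebras. We also give a modular category for which it fails, although the dimensions of its simple objects are all units.
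\end{abstract}

\maketitle

\section{Introduction}

A modular category $\CC$ determines a $2+1$ dimensional TQFT. In particular it assigns a scalar $I(M,L)$ to a closed connected oriented 3-manifold $M$ containing a framed link $L$ whose components are colored by simple objects. We normalize this scalar so that $I(S^3)=1$. Then $\CD=I(S^1\times S^2)$ is a square root of the global dimension of $\CC$.

The formula for $I(M,L)$ has a large power of $\CD$ in its denominator. H.~Murakami \cite{Mu} and Masbaum and Roberts \cite{MR} showed that this denominator cancels in the $SO(3)$ theory at a root of unity of odd prime order. Masbaum and Wenzl \cite{MW}, Takata and Yokota \cite{TY}, and Le \cite{Le} extended this to other Lie algebras. Gilmer \cite{G} used these results to define TQFTs over rings of cyclotomic integers. He also conjectured that the topology of $M$ forces much more cancellation.

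The cut number $c(M)$ is the largest number of disjoint closed oriented surfaces in $M$ whose union does not separate. By a theorem of Jaco \cite{Jaco}, it is also the largest rank of a free quotient of $\pi_1(M)$. Gilmer's conjecture \cite[\S 12]{G} says that
\begin{equation}\label{gil}
\CD^{c(M)} \text{ divides } I(M,L)
\end{equation}
in the $SO(3)$ theory. The case of zero framed surgery on a boundary link is due to Cochran and Melvin \cite{CM1}. Gilmer and Masbaum \cite{GM} proved the conjecture by finding explicit bases for Gilmer's lattices, using the skein theory of the Kauffman bracket. For Lie algebras of higher rank, Chen and Le \cite{CL} verified the axioms of \cite{G}, and this gives one factor of $\CD$ when $c(M)\ge 1$.

The statement \eqref{gil} makes sense for every modular category, and we ask when it is true. A complex modular category can be defined over $\overline\BQ$ \cite{ENO}, and divisibility can be tested one prime at a time. So we take the coefficient field to be $\overline{\BQ}_p$, with its valuation $v$.

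The answer involves a notion of Etingof and Gelaki \cite{EG}. Roughly speaking, $\CC$ has good reduction if it can be defined over the valuation ring in such a way that it stays semisimple over the residue field. The details are in \S 2. We will show that \eqref{gil} is equivalent to good reduction. We will also show that \eqref{gil} implies a stronger form of itself. Let $c_p(M)$ be the largest $c$ for which $\pi_1(M)$ has a homomorphism with dense image to the free pro-$p$ group of rank $c$. We call it the pro-$p$ corank of $M$. It is at least $c(M)$. It can be larger, and it is an invariant of $\BZ/p$-homology cobordism (see \S 6).

Our main tool is introduced in \S 3. When $\CC$ has good reduction, its coend has two integral forms, which are dual to each other. We join them by a path of integral forms and show that the valuation of a morphism is a concave function along such paths. This is a $p$-adic counterpart of Riesz--Thorin interpolation. The form at the midpoint is a relative of the core subalgebra of Habiro and Le \cite{HL}, and of the lattices of \cite{GM}. In \S 4 we use the whole path to estimate the invariant of a manifold obtained from a connected sum of copies of $S^1\times S^2$ by surgery along curves in a given term of the lower central series. In \S 5 we split off a factor of $\CC$ whose dimension is prime to $p$. In \S 6 these results are combined with a bordism argument to prove the divisibility.

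The converse occupies \S 7 and \S 8. The invariants of colored links in connected sums of copies of $S^1\times S^2$ include, up to known factors, all the contractions of the associativity and braiding tensors of $\CC$. We use invariant theory in mixed characteristic to pass from the integrality of these contractions to the integrality of the tensors themselves.

Theorems \ref{divis} and \ref{converse} together give the following result.

\begin{thm}\label{main}
For a modular category $\CC$ over $\overline{\BQ}_p$, the following are equivalent.

a) $v(I(M,L))\ge c(M)\,v(\CD)$ for all $M$ and all colored links $L\subset M$.

b) The inequality in a) holds whenever $M$ is $S^3$ or a connected sum of copies of $S^1\times S^2$.

c) $\CC$ has good reduction.

d) $v(I(M,L))\ge c_p(M)\,v(\CD)$ for all $M$ and all colored links $L\subset M$.

\noindent When these hold, d) also holds for ribbon graphs colored in any good model of $\CC$.
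\end{thm}

The bound is attained by connected sums of copies of $S^1\times S^2$. In \S 9 we apply the theorem to the categories used in \cite{Le,CL}. Let $\fg$ be a simple Lie algebra of rank $r$, with dual Coxeter number $h^\vee$ and lacing number $\ell\in\{1,2,3\}$.

\begin{cor}\label{lie}
Let $p>\ell h^\vee$ be a prime and $\zeta$ a primitive $p$th root of unity. In the projective theory associated to $\fg$ at $\zeta$, the number $I(M,L)$ is an algebraic integer multiple of
\[
(1-\zeta)^{\,c_p(M)\,(rp-\dim\fg)/2}.
\]
\end{cor}

For $\fg=\mathfrak{sl}_2$, with $c(M)$ in place of $c_p(M)$, this is the theorem of Gilmer and Masbaum. Our proof uses neither their theorem nor the earlier integrality of 3-manifold invariants.

In a category with good reduction the dimensions of the simple objects are units. For group-theoretical fusion categories this condition is also sufficient, but for general fusion categories it is not \cite{EG}. In \S 9 we show that it is not sufficient for modular categories either. So it cannot replace c) in Theorem \ref{main}. A conjecture is stated in \S 10.

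Throughout, $M$ is a closed connected oriented 3-manifold. The lower central series of a group $F$ is written $F=\gamma_1F\supset\gamma_2F\supset\cdots$, and $F^N$ is the subgroup generated by the $N$th powers.

\section{Good models}

{\em From now on $K=\overline{\BQ}_p$, with valuation $v$, valuation ring $\CO$, maximal ideal $\fm$ and residue field $\Bbbk$, and $\CC$ is a modular category over $K$.}

We refer to \cite{Tu,BK} for the facts recalled in this paragraph and the next. Let $X_0=\one,X_1,\dots$ represent the simple objects, with dimensions $d_i$ and twists $\theta_i$. The monodromy $m_{X,Y}$ is the double braiding on $X\ot Y$. It satisfies
\begin{equation}\label{balance}
\theta_{X\ot Y}=(\theta_X\ot\theta_Y)\,m_{X,Y},
\end{equation}
and these three automorphisms commute. Put $\CD^2=\sum_i d_i^2$ and $g_\pm=\sum_i\theta_i^{\pm1}d_i^2$. The numbers $\theta_i$ and $g_\pm/\CD$ are roots of unity.

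Let $\Omega=\sum_i d_iX_i$ and $\Omega_\pm=\sum_i d_i\theta_i^{\pm1}X_i$, regarded as colors. Let $\pr_X$ be the projection of $X$ onto its $\one$-isotypic part. Consider a zero framed unknot encircling a strand colored $X$.
\begin{align}
&\text{If it is colored $\Omega$, it acts as } \CD^2\pr_X. \label{kill}\\
&\text{If it is colored $\Omega_\pm$, it acts as } g_\pm\,\theta_X^{\mp1}. \label{blow}
\end{align}
Suppose $M$ is surgery on a framed link $J\subset S^3$ with $n$ components, and $G\subset M$ is a colored ribbon graph, drawn in the complement of $J$. Then
\begin{equation}\label{formula}
I(M,G)=(\text{a root of unity})\cdot\CD^{-n}\br{J(\Omega)\cup G},
\end{equation}
where the bracket is the value of a colored ribbon graph in $S^3$.

\begin{Def}\label{good}
A good model of $\CC$ is an $\CO$-linear ribbon category $\CC_\CO$, with a ribbon equivalence $K\ot\CC_\CO\simeq\CC$, in which every object is a finite direct sum of objects $X_i$ satisfying $\Hom_\CO(X_i,X_j)=\delta_{ij}\CO$. We say $\CC$ has good reduction if it has a good model.
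\end{Def}

This is the notion of \cite{EG}, with the ribbon structure included. Given a good model, we take it to be strict and identify $\CC$ with $K\ot\CC_\CO$. Morphisms of $\CC_\CO$ are called integral, and so are ribbon graphs colored in $\CC_\CO$. The value of an integral graph is an integral morphism. For a morphism $f$ of $\CC$, let $v(f)$ be the largest valuation of a scalar $\lambda$ such that $\lambda^{-1}f$ is integral. Reducing $\CC_\CO$ modulo $\fm$ gives a ribbon fusion category $\CC_\Bbbk$ with the same fusion rules as $\CC$. Its global dimension may be zero.

\section{A family of integral forms of the coend}

{\em In \S\S 3--6, we fix a good model of $\CC$.}

Let $A=\bigoplus_iX_i^*\ot X_i$ be the coend of $\CC_\CO$, with its integral dinatural maps $\iota_X:X^*\ot X\ra A$. A color $\sum_i a_iX_i$ defines a morphism $\one\ra A$, using the coevaluations $\one\ra X_i^*\ot X_i$. We denote this morphism by the same symbol. It is integral if and only if all $a_i$ lie in $\CO$.

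A bottom tangle $T$ consists of $n$ framed arcs in the upper half-space, where the $j$th arc joins the points $2j-1$ and $2j$ of a line in the boundary plane. We allow $T$ to contain a closed integral graph as well. Coloring the arcs in all possible ways gives an integral morphism
\[
\br{T}:A^{\ot n}\ra\one .
\]
Composing one input of $\br{T}$ with a color closes up the corresponding arc and gives it that color. A set of arcs of $T$ is called trivial if, when everything else is erased, these arcs are isotopic to standard untwisted caps.

We need the following properties of $A$ \cite{Ly,KL}. It is a Hopf algebra in $\CC_\CO$, with product $\mu$, coproduct $\Delta$ and counit $\varepsilon$. The coproduct inserts a cup, so composing two adjacent inputs of $\br T$ with $\Delta$ joins the two arcs into one. The clasp of two caps defines a pairing $\omega:A\ot A\ra\one$. Writing $\omega_2=\omega(\id\ot\omega\ot\id)$, we have
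\begin{equation}\label{hopf}
\omega(\mu\ot\id)=\omega_2(\id\ot\id\ot\Delta),\qquad
\omega(\id\ot\mu)=\omega_2(\Delta\ot\id\ot\id).
\end{equation}
Since $\CC$ is modular, the map $A\ra A^*$ induced by $\omega$ is invertible in $\CC$. It is usually not invertible in $\CC_\CO$.

Put this map into Smith normal form on each multiplicity space. We obtain a decomposition $A=\bigoplus_\alpha Y_\alpha$ in $\CC_\CO$ into simple objects, on which the map is diagonal with entries of valuation $a_\alpha\ge0$. For rational $t\in[0,1]$, let $u_t$ be an automorphism of $A$ in $\CC$ which acts on each $Y_\alpha$ by a scalar of valuation $-ta_\alpha$, with $u_0=\id$. Then
\begin{equation}\label{perfect}
\omega(u_1\ot\id) \text{ is a perfect pairing in } \CC_\CO .
\end{equation}
One should think of $u_t$ as describing an integral form of $A$. At $t=0$ this is the given form, and at $t=1$ it is the dual form.

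\begin{Def}
Let $f:A^{\ot m}\ra A^{\ot n}$ be a morphism of $\CC$, and let $s\in[0,1]^m$ and $t\in[0,1]^n$ be rational. Define
\[
v_s^t(f)=v\big((u_{t_1}\ot\cdots\ot u_{t_n})^{-1}\,f\,(u_{s_1}\ot\cdots\ot u_{s_m})\big).
\]
An empty index is omitted. A single number used as an index stands for a constant vector.
\end{Def}

These valuations are superadditive under tensor product, and under composition when the intermediate indices agree. By naturality, a braiding has nonnegative valuation if the indices are permuted along with the factors.

\begin{lemma}\label{concave}
a) $v_s^t(f)$ is a concave function of $(s,t)$.

b) If $f:A\ra\one$, then $v_s(f\ot f)=2v_s(f)$ for $s\in[0,1]\cap\BQ$.
\end{lemma}

\begin{proof}
Let $f_{\beta\alpha}$ be the component of $f$ from $Y_{\alpha_1}\ot\cdots\ot Y_{\alpha_m}$ to $Y_{\beta_1}\ot\cdots\ot Y_{\beta_n}$. Then
\[
v_s^t(f)=\min_{\alpha,\beta}\Big(v(f_{\beta\alpha})-\sum_i s_ia_{\alpha_i}+\sum_j t_ja_{\beta_j}\Big).
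\]
This is a minimum of affine functions, which gives a). For b), rescale $f$ so that $v(fu_s)=0$. Then $fu_s$ is a unit on some summand $Y_\alpha=\one$. So $fu_s$ has an integral section, and so does its tensor square.
\end{proof}

\begin{lemma}\label{structure}
For every $t$, we have $v_t^t(\mu)\ge0$, $v_t^t(\Delta)\ge0$ and $v^t(\Omega)\ge2t\,v(\CD)$.
\end{lemma}

\begin{proof}
By concavity it is enough to consider $t=0$ and $t=1$. The case $t=0$ is clear. By \eqref{perfect}, a morphism $f:Y\ra A$ has $u_1^{-1}f$ integral if and only if $\omega(f\ot\id)$ is integral. The same criterion holds for morphisms to $A\ot A$, with $u_1\ot u_1$ and $\omega_2$. So the case $t=1$ for $\mu$ and $\Delta$ follows from \eqref{hopf} and the case $t=0$ for $\Delta$ and $\mu$. Finally, by \eqref{kill}, $\omega(\Omega\ot\id)$ is $\CD^2$ times the projection of $A$ onto $X_0^*\ot X_0$.
\end{proof}

\begin{lemma}\label{trivial}
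Let $S$ be a trivial set of arcs in a bottom tangle $T$. Let $s$ be $1$ on the arcs of $S$ and $0$ on the other arcs. Then $v_s\br T\ge0$.
\end{lemma}

\begin{proof}
After an isotopy, the arcs of $S$ are standard caps bounding disjoint half-disks. Restrict each input outside $S$ to a summand $X_i^*\ot X_i$, so that the other arcs become colored strands. Make these strands and the graph transverse to the half-disks. The strands through one half-disk can be gathered into a single strand, whose color $X$ is a tensor product of colors and their duals. A neighborhood of the half-disk is then a copy of the clasp with second arc colored $X$. Replace it by a coupon labelled $\omega(\id\ot\iota_X)$, fed by a strand colored $A$. By \eqref{perfect}, the label becomes integral when this input is composed with $u_1$. Thus, after composing the inputs in $S$ with $u_1$, we are evaluating an integral graph.
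\end{proof}

The next lemma is where the midpoint $t=\frac12$ is singled out.

\begin{lemma}\label{twist}
$v^{1/2}(\Omega_\pm)\ge v(\CD)$.
\end{lemma}

\begin{proof}
Morphisms $A\ra\one$ correspond to natural endomorphisms of the identity functor, and morphisms $A\ot A\ra\one$ correspond to natural endomorphisms of $X\ot Y$ \cite{Ly,KL}. Composition of natural endomorphisms corresponds to convolution. On $A\ot A$, convolution is taken with respect to the coproduct $\Delta_2$ made from $\Delta\ot\Delta$ and one braiding.

Fix the sign. Let $\vartheta:A\ra\one$ correspond to $\theta^{\pm1}$. Then $\vartheta\ot\vartheta$ corresponds to $\theta_X^{\pm1}\ot\theta_Y^{\pm1}$, and $\vartheta\mu$ corresponds to $\theta_{X\ot Y}^{\pm1}$. Let $\kappa$ correspond to $m_{X,Y}^{\mp1}$. Then \eqref{balance} reads
\begin{equation}\label{square}
\vartheta\ot\vartheta=(\vartheta\mu\ot\kappa)\,\Delta_2 .
\end{equation}
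The morphism $\kappa$ is given by a bottom tangle with two arcs, each of which is trivial by itself. So $v_{(1,0)}(\kappa)\ge0$ and $v_{(0,1)}(\kappa)\ge0$ by Lemma \ref{trivial}. By concavity, $v_{1/2}(\kappa)\ge0$.

Now apply $v_{1/2}$ to \eqref{square}. Lemmas \ref{concave} and \ref{structure} give $2v_{1/2}(\vartheta)\ge v_{1/2}(\vartheta)$. Hence $v_{1/2}(\vartheta)\ge0$. Since $\Omega_\pm=(\vartheta\ot\id)\Delta\Omega$, the result follows from Lemma \ref{structure}.
\end{proof}

\section{Surgery along curves in the lower central series}

We first weaken the hypothesis of Lemma \ref{trivial} to a homotopy condition. We regard an arc of a bottom tangle as a loop by adding the segment between its endpoints.

\begin{prop}\label{null}
Let $S$ be a trivial set of arcs in a bottom tangle $T$. Suppose every other arc is null-homotopic in the complement of $S$. Let $s$ be $1$ on the arcs of $S$ and $\frac12$ on the other arcs. Then $v_s\br T\ge0$.
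\end{prop}

\begin{proof}
Put $S$ in standard position, and let $P$ be the set of remaining arcs. There is a homotopy, fixing endpoints and avoiding $S$, which takes the arcs of $P$ to small standard caps. We may take it to consist of ambient isotopies, which fix $S$ and carry the graph along, and of finitely many crossing changes among the arcs of $P$.

Up to framings, a crossing change is a full twist along a small disk which meets $P$ twice. Framings can be corrected by full twists along small disks which meet $P$ once. Choose each new disk to miss $S$, the graph, and the earlier disks. By \eqref{blow}, we may perform the twist without changing the value of the diagram, provided we add the boundary of the disk, zero framed and colored by $\Omega_\pm/g_\pm$ with the appropriate sign.

In the end $S\cup P$ is trivial, and we have added a set $U$ of circles. These bound disjoint disks which miss $S$. The disks can be shrunk to points in the complement of $S$. So we can pull the circles of $U$ down to the boundary and open them into arcs in such a way that $S\cup U$ is trivial. Call the resulting bottom tangle $T'$. Then $\br T$ is obtained from $\br{T'}$ by composing each input in $U$ with $\Omega_\pm/g_\pm$.

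List indices in the order $(S,P,U)$. By Lemma \ref{trivial}, $\br{T'}$ has nonnegative valuation at $(1,1,0)$ and at $(1,0,1)$. So it has nonnegative valuation at $(1,\frac12,\frac12)$. Since $v(g_\pm)=v(\CD)$, Lemma \ref{twist} gives $v^{1/2}(\Omega_\pm/g_\pm)\ge0$. This completes the proof.
\end{proof}

{\em Through \S 6, $B\subset S^3$ is a zero framed unlink with $c$ components, and $F=\pi_1(S^3\setminus B)$ is the free group on its meridians.}

\begin{thm}\label{estimate}
Let $J$ be a framed link with $n$ components, disjoint from $B$, each of which represents an element of $\gamma_kF$. Let $G$ be an integral graph disjoint from $B\cup J$. Then
\[
v\br{(B\cup J)(\Omega)\cup G}\ \ge\ \Big(n+2c-\frac ck\Big)v(\CD).
\]
\end{thm}

\begin{proof}
Draw $B$ without crossings so that its $i$th component meets the upper half-space $\mathbb H$ in $k$ adjacent standard caps $B_i^1,\dots,B_i^k$. Below $\mathbb H$, consecutive caps are joined by cups, and one more cup closes the component. Put $B^j=\bigcup_iB_i^j$ and $\widetilde B=\bigcup_jB^j$. Then
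\[
\widetilde F=\pi_1(\mathbb H\setminus\widetilde B)=F_1*\cdots*F_k,
\]
where $F_j$ is free on the meridians of $B^j$. The inclusion induces the folding map $\widetilde F\ra F$, which takes each $F_j$ isomorphically onto $F$.

An element of $\gamma_kF$ is a product of commutators $[\dots[w_1,w_2],\dots,w_k]^{\pm1}$. Lift each $w_j$ to $F_j$. This produces a lift of the element to $\widetilde F$ which becomes trivial when any one of the factors $F_j$ is killed. Call such a lift Brunnian.

The exterior of $B$ is obtained from the exterior of $\widetilde B$ by adding 2-handles and a 3-handle, and the attaching circles of the 2-handles normally generate the kernel of the folding map. So $J\cup G$ can be isotoped into $\mathbb H$. Sliding a component of $J$ over a 2-handle, along any band, is an isotopy in $S^3\setminus B$. By such slides we can arrange that every component of $J$ represents a Brunnian element of $\widetilde F$.

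Open the components of $J$ into arcs. With $\widetilde B$ and $G$, they form a bottom tangle $T$. Writing $\Delta^{(k)}:A\ra A^{\ot k}$ for the iterated coproduct, we have
\begin{equation}\label{split}
\br{(B\cup J)(\Omega)\cup G}=\br T\circ\big((\Delta^{(k)}\Omega)^{\ot c}\ot\Omega^{\ot n}\big).
\end{equation}

Fix $j$. The set $\widetilde B\setminus B^j$ is trivial, and the arcs of $B^j$ and of $J$ are null-homotopic in its complement. By Proposition \ref{null}, $\br T$ has nonnegative valuation at the index which is $1$ on $\widetilde B\setminus B^j$ and $\frac12$ on $B^j\cup J$. Average these $k$ indices. By concavity, $\br T$ has nonnegative valuation at the index which is $t=1-\frac1{2k}$ on $\widetilde B$ and $\frac12$ on $J$. By Lemma \ref{structure},
\[
v^t(\Delta^{(k)}\Omega)\ge\Big(2-\frac1k\Big)v(\CD)\quad\text{and}\quad v^{1/2}(\Omega)\ge v(\CD).
\]
Substituting in \eqref{split} gives the result.
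\end{proof}

Taking $c=0$ and using \eqref{formula}, we see already that $I(M,G)\in\CO$ for every $M$ and every integral graph $G$.

The move in the next proof is a variant of the congruence moves studied in \cite{G2}.

\begin{cor}\label{powers}
Suppose $m_{X,Y}^N=\id$ for all objects $X$ and $Y$. Then the conclusion of Theorem \ref{estimate} holds if each component of $J$ represents an element of $\gamma_kF\cdot F^N$.
\end{cor}

\begin{proof}
It suffices to show that the class of one component of $J$ can be multiplied by any $w^N$, without changing the bracket or the classes of the other components. Represent $w$ by an embedded loop which touches this component at one point and is otherwise disjoint from the diagram. After crossing changes of the loop with itself, we may assume that it is unknotted in $S^3$. Gather the strands which pass through a spanning disk into one strand. Now let the given component wind $N$ times around this strand, following the loop. For each coloring by simple objects, this inserts $m_{X,Y}^{\pm N}=\id$ into the diagram.
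\end{proof}

\section{Splitting off the part prime to $p$}

For a fusion subcategory $\CQ\subset\CC$, let $\CQ'$ be its centralizer, and let $\Omega_\CQ$ be the part of $\Omega$ supported on $\CQ$. For a color $x$, let $\chi_j(x)$ be the scalar by which a circle colored $x$ acts on a strand colored $X_j$. The $\chi_j$ are characters of the fusion algebra, and they separate its elements. M\"uger \cite{Mug} proved the following facts.
\begin{itemize}
\item $\CQ''=\CQ$.
\item $\chi_j(\Omega_\CQ)$ equals $\dim\CQ$ if $X_j\in\CQ'$, and equals zero otherwise.
\item If $\CQ\cap\CQ'$ is trivial, then $\CQ$ and $\CQ'$ are modular and $\CC\simeq\CQ\boxtimes\CQ'$.
\end{itemize}

\begin{Def}
Let $\CP\subset\CC$ be the fusion subcategory whose simple objects are those $X_j$ for which $m_{X_j,Y}\equiv\id\pmod\fm$ for all $Y$.
\end{Def}

So $\CP$ corresponds to the subcategory of transparent objects of $\CC_\Bbbk$. Burciu \cite{Bu} obtained a decomposition similar to the following one for weakly integral modular categories.

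\begin{prop}\label{sylow}
We have $\CC\simeq\CP\boxtimes\CP'$, and $\dim\CP'$ is a unit in $\CO$. There is a power $N$ of $p$ such that $m_{X,Y}^N=\id$ for all $X,Y\in\CP$.
\end{prop}

\begin{proof}
We first work in $\CC_\Bbbk$. The pairing $\omega$ and the universal coaction make every object a module over $A$. The action on $X_j$ is the $j$th component of the Hopf algebra morphism $A\ra A^*$ induced by $\omega$. Let $H$ be the image of this morphism. Then $H$ is a Hopf algebra in $\CC_\Bbbk$, and a nonzero morphism into $H$ acts nontrivially on some $X_j$. Moreover $H$ acts on $X_j$ through its counit if and only if $X_j\in\CP$.

By \cite{BKLT}, $H$ has a nonzero integral $\Lambda:E\ra H$, where $E$ is an invertible object. We take it on the side for which acting by $\Lambda$ and then by $H$ is the same as acting by $\Lambda$ and applying the counit to $H$. Suppose $\Lambda$ acts nontrivially on $X_j$. This action is then an epimorphism onto $X_j$, so $H$ acts on $X_j$ through its counit. Thus $X_j\in\CP$ and $\varepsilon\Lambda\ne0$. Since this happens for some $j$, we have $E=\one$, and we may assume $\varepsilon\Lambda=1$. Then $\Lambda$ acts by $1$ on the simple objects of $\CP$ and by $0$ on the others.

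As $\CC_\Bbbk$ is semisimple, $\Lambda$ lifts to a morphism $\one\ra A$, and hence to a color $x$ with coefficients in $\CO$. We have $\chi_j(x)\equiv1$ for $X_j\in\CP$, and $\chi_j(x)\equiv0$ otherwise. These two sets of eigenvalues are disjoint modulo $\fm$. So some polynomial in $x$ with coefficients in $\CO$ is the idempotent on which $\chi_j$ is $1$ for $X_j\in\CP$ and $0$ otherwise. By M\"uger's formula, this idempotent is $\Omega_{\CP'}/\dim\CP'$. Its coefficient at $\one$ is $1/\dim\CP'$. Therefore $\dim\CP'$ is a unit.

Let $\CE=\CP\cap\CP'$. This category is symmetric, so $\dim\CE=\FPdim\CE$. By \cite[Propositions 8.15 and 8.22]{ENO}, the ratios $\FPdim\CP'/\FPdim\CE$ and $\dim\CP'/\FPdim\CP'$ are algebraic integers. Hence $\dim\CE$ is a unit. As $\CE\subset\CP$, we have $\chi_j(\Omega_\CE)\equiv\dim\CE$ for all $j$. So no $\chi_j(\Omega_\CE)$ vanishes, and $\CE'=\CC$. Thus $\CE$ is trivial, and $\CC\simeq\CP\boxtimes\CP'$.

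Finally, by \eqref{balance}, the monodromy acts on the isotypic parts of $X_a\ot X_b$ by roots of unity. For $X_a\in\CP$ they are congruent to $1$, so their orders are powers of $p$.
\end{proof}

\section{The divisibility theorem}

The following lemma is a case of the results of Cochran, Gerges and Orr \cite{CGO}. We include the short proof.

\begin{lemma}\label{bordism}
Let $R$ be a normal subgroup of $F$, and put $Q=F/R$. Suppose $f:\pi_1(M)\ra Q$ is onto and $f_*[M]=0$ in $H_3(Q;\BZ)$. Then $M$ is surgery on a framed link $B\cup J$ in which every component of $J$ represents an element of $R$.
\end{lemma}

\begin{proof}
Let $M_0$ be surgery on $B$, so that $\pi_1(M_0)=F$. Its fundamental class maps to zero in $H_3(Q)$, because $H_3(F)=0$. Oriented bordism agrees with homology in degree three. So there is a connected oriented cobordism $W$ from $M_0$ to $M$ with a map to $K(Q,1)$ extending the given maps. Build $W$ on $M_0$ from handles of index $1$, $2$ and $3$.

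Since $\pi_1(M_0)\ra Q$ is onto, the core of each 1-handle can be closed up by a path in $M_0$ to a circle which is trivial in $Q$. Surgery on this circle replaces the 1-handle by a 2-handle, and the map to $K(Q,1)$ extends. Treat the 3-handles in the same way, as 1-handles attached to $M$. Now $W$ has only 2-handles. Their attaching circles are trivial in $Q$, and they form the required link $J$.
\end{proof}

\begin{thm}\label{divis}
For every $M$ and every integral graph $G\subset M$,
\[
v(I(M,G))\ge c_p(M)\,v(\CD).
\]
\end{thm}

\begin{proof}
We first reduce to the case $\CC=\CP$. Both $\CP$ and $\CP'$ inherit good models. Every object of $\CC_\CO$ is a direct sum of objects $X\ot Y$ with $X\in\CP$ and $Y\in\CP'$. Decomposing into simple objects shows that
\[
\Hom_\CO(X\ot Y,\widetilde X\ot\widetilde Y)=\Hom_\CO(X,\widetilde X)\ot\Hom_\CO(Y,\widetilde Y)
\]
for such objects. So $I(M,G)$ is an $\CO$-linear combination of products of an invariant for $\CP$ and an invariant for $\CP'$, both taken with integral graphs. As $\dim\CP'$ is a unit, the second factor lies in $\CO$ by \eqref{formula}, and $\dim\CP$ has the same valuation as $\CD^2$. We may therefore assume that all monodromies have order dividing a power $N$ of $p$.

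Let $c=c_p(M)$, and let $\widehat F$ be the pro-$p$ completion of $F$. Choose $\pi_1(M)\ra\widehat F$ with dense image. Fix $k\ge1$ and put $Q=F/(\gamma_kF\cdot F^N)$. This is a finite $p$-group, so we get an epimorphism $f:\pi_1(M)\ra\widehat F\ra Q$.

A free pro-$p$ group has cohomological dimension at most one \cite{Se}. So each class in $H^3(Q;\BQ/\BZ)$ pulls back to zero on some finite quotient of $\widehat F$ lying over $Q$. Since $f$ factors through that quotient, the class vanishes on $f_*[M]$. It follows that $f_*[M]=0$.

By Lemma \ref{bordism}, $M$ is surgery on a link $B\cup J$ to which Corollary \ref{powers} applies. If $J$ has $n$ components, \eqref{formula} gives
\[
v(I(M,G))\ge\Big(n+2c-\frac ck\Big)v(\CD)-(n+c)\,v(\CD)=\Big(1-\frac1k\Big)c\,v(\CD).
\]
Now let $k$ tend to infinity.
\end{proof}

This proves that c) implies d) in Theorem \ref{main}, as well as the last sentence of that theorem. It is clear that d) implies a), and that a) implies b).

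\begin{cor}
If $M$ is $\BZ/p$-homology cobordant to a manifold with cut number $c$, then $v(I(M,G))\ge c\,v(\CD)$ for every integral graph $G\subset M$.
\end{cor}

\begin{proof}
By Stallings' theorem \cite{St}, the two fundamental groups have isomorphic pro-$p$ completions. So $c_p(M)\ge c$.
\end{proof}

For example, let $M$ be zero framed surgery on a two component ribbon link which is not a homology boundary link \cite{Hi}. Then $c_p(M)=2$, while $c(M)=1$.

A single nilpotent quotient already gives part of the divisibility. For the $SO(3)$ theory, when $c$ is the first Betti number, compare the bounds of Cochran and Melvin in terms of the Milnor degree \cite{CM2}.

\begin{cor}
Let $k\ge2$. If $\pi_1(M)$ maps onto the free nilpotent group $F/\gamma_{2k-1}F$ of rank $c$, then $v(I(M,G))\ge(1-\frac1k)\,c\,v(\CD)$ for every integral graph $G\subset M$.
\end{cor}

\begin{proof}
Igusa and Orr \cite{IO} showed that $H_3(F/\gamma_{2k-1}F)\ra H_3(F/\gamma_kF)$ is zero. Apply Lemma \ref{bordism} with $R=\gamma_kF$, and then Theorem \ref{estimate}.
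\end{proof}

\section{Integral points on closed orbits}

{\em In this section $V_1,\dots,V_e$ are free $\BZ_p$-modules of finite rank, and $\Gamma=\prod_j\GL(V_j)$.}

By a tensor module of length $n$ we mean a tensor product of $n$ factors, each of which is some $V_j$ or $V_j^*$. A complete contraction on a tensor module is a linear form obtained by pairing every factor $V_j$ with a factor $V_j^*$, using up all the factors. De Concini and Procesi \cite{DP} showed that the first fundamental theorem holds over $\BZ$. Thus the complete contractions span the $\Gamma$-invariant linear forms on a tensor module over $\BZ_p$.

For a $\Gamma$-module $U$, let $\mathsf R$ be the Reynolds operator, which projects $\BQ_p\ot U$ onto its invariants. We need to know that its denominators grow slowly. Let $\nu$ be the number of positive roots of $\Gamma$. The use of the Steinberg module below is taken from Haboush \cite{Ha}.

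\begin{lemma}\label{reynolds}
Let $U$ be a tensor module of length $n$, and let $q>n$ be a power of $p$. Then $q^\nu\,\mathsf R(U)\subset U$.
\end{lemma}

\begin{proof}
Let $\rho$ be a weight taking the value $1$ on every simple coroot. Let $\St$ be the Steinberg module over $\BZ_p$ with highest weight $(q-1)\rho$. It has rank $q^\nu$, and it is both a Weyl module and an induced module \cite[II.3.18]{Ja}.

Put $U_0=U\cap\ker\mathsf R$. Every weight $\lambda$ of $U_0$ takes values at least $-n$ on the simple coroots, so $(q-1)\rho+\lambda$ is dominant. By the tensor identity and Kempf's vanishing theorem, $\St\ot U_0$ is filtered by induced modules. Hence $\Ext^1_\Gamma(\St,\St\ot U_0)=0$ \cite[II.4.13, II.B.4]{Ja}.

Let $y\in U$. Since $\Gamma$ acts trivially on $U/U_0$, the map $z\mapsto z\ot y$ from $\St$ to $\St\ot(U/U_0)$ is equivariant. It lifts to an equivariant map $\St\ra\St\ot U$. The partial trace of the lift is an invariant element of $U$ which is congruent to $q^\nu y$ modulo $U_0$. This element is $q^\nu\,\mathsf R(y)$.
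\end{proof}

Let $W=W_1\oplus\cdots\oplus W_b$ be a direct sum of tensor modules, and let $w=(w_1,\dots,w_b)\in K\ot W$. By a contraction of $w$ we mean the value of a complete contraction on a tensor product of components of $w$, with repetitions allowed.

\begin{prop}\label{point}
Suppose the orbit $\Gamma(K)w$ is Zariski closed, and every contraction of $w$ lies in $\CO$. Then the orbit meets $\CO\ot W$.
\end{prop}

\begin{proof}
The point $w$ is defined over a finite extension $K_0$ of $\BQ_p$. Let $\CO_0$ be its ring of integers and $\varpi$ a uniformizer. Let $Z$ be the image of the polynomial ring $\CO_0[W]$ in $K_0[\Gamma]$, under the map which sends $h$ to the function $g\mapsto h(gw)$. Then $Z$ is a flat $\CO_0$-algebra of finite type.

Suppose $\varpi Z\ne Z$. Then $\operatorname{Spec}Z$ is faithfully flat over $\CO_0$. It therefore has a quasi-section \cite[17.16.2]{EGA}, and as $\CO_0$ is complete, it has a point with values in $\CO$. This is a point of $\CO\ot W$ in the closure of the orbit, and so in the orbit.

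It remains to rule out $\varpi Z=Z$. In that case there is $h\in\CO_0[W]$ with $h(gw)=\varpi^{-1}$ for all $g$. Let $\delta$ be its degree. For $n\ge1$, write
\[
h(x)^n=\sum_{j\le n\delta}H_j(x^{\ot j}),\qquad H_j\in\CO_0\ot(W^*)^{\ot j}.
\]
The function $g\mapsto\sum_jH_j((gw)^{\ot j})$ is the constant $\varpi^{-n}$. The Reynolds operator commutes with equivariant maps, so
\[
\varpi^{-n}=\sum_{j\le n\delta}\mathsf R(H_j)(w^{\ot j}).
\]
The modules $(W^*)^{\ot j}$ occurring here are sums of tensor modules of length at most $Cn$, for a constant $C\ge1$. Choose a power $q$ of $p$ with $Cn<q\le pCn$. By Lemma \ref{reynolds}, each $q^\nu\,\mathsf R(H_j)$ is an integral invariant form, and so is an $\CO_0$-linear combination of complete contractions. Hence $q^\nu\varpi^{-n}\in\CO$. But $v(q)=O(\log n)$, so this is false for large $n$.
\end{proof}

\section{The converse}

{\em In this section $\CC$ satisfies condition b) of Theorem \ref{main}. No good model is assumed.}

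Consider a closed diagram made from strands with simple colors and from $c$ projectors $\pr_X$. Replace each projector by a zero framed unknot encircling the strands which enter it. Surgery on these unknots gives a connected sum $M$ of $c$ copies of $S^1\times S^2$, in which the strands form a colored link $L$. By \eqref{kill} and \eqref{formula}, $I(M,L)$ is $\CD^c$ times the value of the diagram, up to a root of unity. So b) gives:
\begin{equation}\label{diagrams}
\text{Every such diagram has its value in }\CO.
\end{equation}

\begin{lemma}\label{units}
Each $d_i$ is a unit in $\CO$.
\end{lemma}

\begin{proof}
The projector on $X_i\ot X_i^*$ is $d_i^{-1}$ times a cap followed by a cup. Draw an unknot colored $X_i$ so that a cap faces a cup in $c$ places, and substitute the projector in each place. The resulting diagram has value $d_i^{1-c}$. Apply \eqref{diagrams} with $c=0$ and $c=2$.
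\end{proof}

Put $V_{ab}^e=\Hom(X_e,X_a\ot X_b)$. Composition identifies its dual with $\Hom(X_a\ot X_b,X_e)$. The spaces with $a=0$ or $b=0$ are trivialized by the unit constraints. Choose bases of the others, and let $\Gamma$ be the product of their general linear groups. The associativity constraint of $\CC$ is described by blocks
\[
V_{ab}^e\ot V_{ec}^d\ra V_{bc}^f\ot V_{af}^d,
\]
and the braiding by blocks $V_{ab}^e\ra V_{ba}^e$. Let $w$ be the list of all the blocks of these two isomorphisms and of their inverses. This is a vector of the kind considered in \S 7.

The links in the next proof are close relatives of the fundamental shadow links of Costantino and Thurston \cite{CT}.

\begin{lemma}\label{contract}
Every contraction of $w$ lies in $\CO$.
\end{lemma}

\begin{proof}
An entry of a block is a scalar endomorphism of a simple object $X_d$. So it is $d_d^{-1}$ times a trace, and this trace is the value of a closed ribbon graph whose coupons are labelled by basis vectors of the spaces $V_{ab}^e$ and of their duals. Coupons with $a=0$ or $b=0$ can be erased. By Lemma \ref{units}, a contraction of $w$ is therefore a unit times the value of a disjoint union of such graphs, in which the coupons are matched in pairs and each pair is summed over dual bases.

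Consider one pair, with dual bases $\varphi_\alpha$ and $\varphi^\alpha$. Put $X=X_a\ot X_b\ot X_e^*$. Bending the leg colored $X_e$ turns the labels into morphisms $\psi_\alpha:\one\ra X$ and $\psi^\alpha:X\ra\one$, with $\psi^\beta\psi_\alpha=d_e\delta_{\alpha\beta}$. Thus
\[
\sum_\alpha\psi_\alpha\psi^\alpha=d_e\pr_X .
\]
Move the two coupons by an isotopy until they lie back to back, and replace them by $d_e\pr_X$. Doing this for every pair, we obtain a unit times a diagram to which \eqref{diagrams} applies.
\end{proof}

Let $a^*$ be the index of $X_a^*$. Let $\phi_a$ be the entry of the associativity constraint of $X_a\ot X_{a^*}\ot X_a$, on its $X_a$-isotypic part, for which both intermediate objects are $\one$. Let $\phi_a'$ be the corresponding entry of the inverse. These are the two zigzag scalars formed from the chosen bases. Their product is $\Gamma$-invariant, and comparing with the duality morphisms of $\CC$ gives
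\begin{equation}\label{zigzag}
\phi_a\phi_a'=d_a^{-2}.
\end{equation}

\begin{lemma}\label{closed}
The orbit of $w$ is closed.
\end{lemma}

\begin{proof}
Let $w'$ lie in the closure of the orbit. The pentagon, triangle and hexagon equations are polynomial, as are the equations which say that the listed inverses are inverses. So $w'$ defines a semisimple braided monoidal category with the fusion rules of $\CC$. Equation \eqref{zigzag} also holds for $w'$. The zigzag scalars are therefore nonzero, and this category is rigid.

The Lie algebra of $\Gamma$ is $\bigoplus_{a,b\ne0}\operatorname{End}(X_a\ot X_b)$. An element which annihilates the associativity constraint of $w'$ is a Davydov--Yetter 2-cocycle of the identity functor. By Ocneanu rigidity \cite[Theorem 2.27]{ENO}, it is a coboundary. The coboundaries form the Lie algebra of the torus $\Gamma_0\subset\Gamma$ whose elements act on $V_{ab}^e$ by $\lambda_a\lambda_b/\lambda_e$, for nonzero scalars $\lambda_i$ with $\lambda_0=1$. This torus acts trivially on all blocks.

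So the orbit of $w'$ has dimension $\dim\Gamma-\dim\Gamma_0$, for every $w'$ in the closure. An orbit in the boundary would have smaller dimension than the orbit of $w$. Hence the boundary is empty.
\end{proof}

\begin{thm}\label{converse}
$\CC$ has good reduction.
\end{thm}

\begin{proof}
By Lemmas \ref{contract} and \ref{closed} and Proposition \ref{point}, the bases of the spaces $V_{ab}^e$ can be chosen so that every block of $w$ has its entries in $\CO$. Let $\CC_\CO$ be the $\CO$-linear category of formal direct sums of the $X_i$, with tensor product defined by the lattices which these bases span. The associativity constraint and the braiding are isomorphisms of $\CC_\CO$.

By \eqref{zigzag} and Lemma \ref{units}, $\phi_a$ and $\phi_a'$ are units. So the basis vectors can be rescaled by units to give duality morphisms in $\CC_\CO$. The twists $\theta_i$ are roots of unity, so they define a ribbon structure on $\CC_\CO$. Thus $\CC_\CO$ is a good model.
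\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Simple Lie algebras, and a counterexample}

Let $\fg$, $p$ and $\zeta$ be as in Corollary \ref{lie}. Let $\CC(\fg,\zeta)$ be the semisimplification of the category of tilting modules, with weights in the root lattice, for Lusztig's quantum group at $\zeta$. Its simple objects are the Weyl modules whose highest weights lie in the root lattice and in the open fundamental alcove. It is modular, and its TQFT is the projective theory of \cite{Le,CL}.

The good primes of such categories are studied in \cite[\S 4]{EG}. We recall the argument in the case we need, in order to include the ribbon structure.

\begin{prop}\label{tilting}
$\CC(\fg,\zeta)$ has good reduction over $\overline{\BQ}_p$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the ribbon category of tilting modules, with weights in the root lattice, for Lusztig's quantum group over $\BZ_p[\zeta]$. Modulo $1-\zeta$, its objects are tilting modules for the corresponding algebraic group over $\BF_p$. Its $\Hom$ modules commute with base change, and its indecomposable objects $T(\lambda)$ are the lifts of the indecomposable tilting modules in characteristic $p$ \cite{An}.

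If $\lambda$ is in the open alcove, then $T(\lambda)$ is a Weyl module and is simple on both fibers. On either fiber, the multiplicity of this simple module as a direct summand of a tilting module is the alternating sum of the multiplicities of the Weyl modules with highest weights in the affine Weyl group orbit of $\lambda$ \cite{AP}. So the multiplicity is the same on the two fibers.

It follows that if $\lambda'$ is outside the alcove, then $T(\lambda')$ has no such summand on the generic fiber, and becomes zero in $\CC(\fg,\zeta)$. The image of $\mathcal T$ in $\CC(\fg,\zeta)$, with scalars extended to $\CO$, is therefore a good model.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lie}]
Up to a unit, $\CD^2$ is $p^r/\prod_{\alpha>0}(\zeta^{(\rho,\alpha)}-\zeta^{-(\rho,\alpha)})^2$ \cite{Le}. So it is a unit times $(1-\zeta)^{rp-\dim\fg}$. At the primes above $p$, the claim follows from Proposition \ref{tilting} and Theorem \ref{divis}. At every other prime, $\CD$ is a unit. The invariants of colored links in $S^3$ lie in $\BZ[\zeta]$, since they can be computed in Lusztig's integral form. Hence $I(M,L)$ is integral at these primes by \eqref{formula}.
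\end{proof}

In the other direction, Theorem \ref{main} shows that \eqref{gil} is a strong restriction on a modular category.

\begin{cor}\label{fp}
Suppose $\CC$ satisfies the conditions of Theorem \ref{main}. Then $\CC\simeq\CP\boxtimes\CP'$, where $\dim\CP'$ is a unit, and the Frobenius--Perron dimension of every object of $\CP$ lies in $\BZ[2\cos(\pi/p)]$.
\end{cor}

\begin{proof}
Use Proposition \ref{sylow}. The reduction of $\CP$ is a symmetric fusion category in characteristic $p$, with the same fusion rules as $\CP$. By Ostrik's theorem \cite{Os}, it has a tensor functor to the Verlinde category $\mathrm{Ver}_p$. Such a functor preserves Frobenius--Perron dimensions, and those of $\mathrm{Ver}_p$ lie in $\BZ[2\cos(\pi/p)]$.
\end{proof}

\begin{prop}
There is a modular category in which the dimension of every simple object is an algebraic unit, and for which \eqref{gil} fails at the primes above $3$.
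\end{prop}

\begin{proof}
Let $\CC$ be the category of local modules over the algebra of type $D_{10}$ in the $SU(2)$ theory at level $16$ \cite{KO}. It is modular. Put $[n]=\sin(n\pi/18)/\sin(\pi/18)$. The simple objects have dimensions
\[
[1],\quad[3],\quad[5],\quad[7],\quad\tfrac12[9],\quad\tfrac12[9],
\]
and these are also their Frobenius--Perron dimensions. The twist of an object associated to $[n]$ is $\exp(2\pi i(n^2-1)/72)$.

For $n=1,3,5,7$, the root of unity $\exp(2\pi in/18)$ has order $18$ or $6$, so $2\sin(n\pi/18)$ is a unit. Also $\frac12[9]=1/(2\sin(\pi/18))$. Thus all six dimensions are units.

All the twists are ninth roots of unity. If $\CC$ had good reduction at a prime above $3$, then $\CP$ would be all of $\CC$, by \eqref{balance}. By Corollary \ref{fp}, the number $[3]=1+2\cos(\pi/9)$ would be an integer, which it is not. So condition a) of Theorem \ref{main} fails.
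\end{proof}

\section{A conjecture}

By Theorem \ref{main}, a complex modular category satisfies \eqref{gil} for all $M$ and $L$ exactly when it has good reduction at every prime. Pointed categories have this property, since their structure constants can be taken to be roots of unity. So do the categories $\CC(\fg,\zeta)$ of Corollary \ref{lie}. The property passes to Deligne products. Corollary \ref{fp} suggests that there is little room for anything else.

\begin{con}
Suppose a complex modular category satisfies \eqref{gil} for all $M$ and $L$. Then, as a braided category, it is a Deligne product of a pointed category and of categories obtained from quantum groups at roots of unity of prime order.
\end{con}

\end{document}
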